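\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sqn}[1]{\|#1\|^2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Est}{\mathbf{Est}}
\newcommand{\Avg}{\mathbf{Avg}}
\newcommand{\Debt}{\mathbf{Debt}}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf v}
\newcommand{\bo}{\mathbf o}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\om}{\bar\omega}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Decentralized Optimization with Coupled Constraints:\\ Optimal Work at Every Node}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
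We study the minimization of $\sum_{i=1}^n f_i(x_i)$ subject to $\sum_{i=1}^n(A_ix_i-b_i)=0$ over a network of $n$ nodes, with smooth and strongly convex $f_i$. In the method of Yarmoshik et al.\ (2025), every node computes $O(\sqrt{\kappa_f}\log\frac1\eps)$ gradients and $O(\sqrt{\kappa_f\kappa_A}\log\frac1\eps)$ products with its constraint matrix. Here $\kappa_f$ and $\kappa_A$ are worst-case condition numbers over the network.

We give a randomized first-order method that needs only $O((1+\sqrt{\kappa_f\kappa_A/n})\log\frac1\eps)$ products per node. At the same time, the gradient count of each node depends only on the condition number of its own function. In their general form, both counts match our lower bounds at every node simultaneously, up to absolute constants and in the whole parameter range. With a spanning tree, the method has no logarithmic overhead in communication. With gossip, dividing the products by $\nu\le\sqrt n$ multiplies the rounds by $O(\log 2\nu)$. We prove that randomization is necessary, and that a polynomial saving forces this logarithm on every method whose schedule ignores the topology.
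\end{abstract}

\section{Introduction}

This paper is about the problem
\begin{equation}\label{eq:main}
\min_{x_1\in\R^{d_1},\dots,x_n\in\R^{d_n}}\ \sum_{i=1}^n f_i(x_i)\quad\text{s.t.}\quad\sum_{i=1}^n(A_ix_i-b_i)=0 .
\end{equation}
The function $f_i$, the matrix $A_i\in\R^{m\times d_i}$ and the vector $b_i$ are known only to node $i$ of a connected undirected graph $\mathcal G$. A method spends three resources: gradients of $f_i$, \emph{products} of $A_i$ or $A_i^\top$ with a vector, and rounds of communication between neighbors.

The existing complexity theory counts steps in which all nodes perform the same operation. We ask how much work each individual node has to do. The difference matters in the standard applications.

$\bullet$ \textbf{Vertical federated learning.} Here $A_i$ is a block of features, and a product is a pass over the data of node $i$. Our method makes up to $\sqrt n$ times fewer passes.

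$\bullet$ \textbf{Resource allocation.} Here $A_i=I$, and the product $A_ix_i$ is a new report of the demand of agent $i$. If $n$ is at least the condition number of the objective, then $O(\log\frac1\eps)$ new reports per agent suffice.

$\bullet$ \textbf{Networks of unequal nodes.} In the known bounds, one badly conditioned $f_j$ raises the gradient count of every node. In ours it raises only that of node $j$.

\noindent\textbf{Paper organization.} Section~\ref{sec:related} compares our results with earlier ones, and Section~\ref{sec:setting} defines the parameters. Section~\ref{sec:derivation} builds the parts of the method. Section~\ref{sec:results} assembles them and states the upper and lower bounds. All proofs are in the appendices.

\section{Related work and our contribution}\label{sec:related}

Yarmoshik et al.\ \cite{Y25} solved \eqref{eq:main} by combining the method of \cite{Salim} with Chebyshev gossip \cite{Scaman}. Their Theorem~1 is the first row of Table~\ref{tab:main}, and they showed that it is optimal when synchronous steps are counted. Later work adds local and shared-variable constraints \cite{Y26,Obz} or nonsmooth terms \cite{LiLau}. To our knowledge, the bounds of \cite{Y25} remain the best decentralized guarantees for \eqref{eq:main} itself.

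On a single machine, sampling of blocks under linear constraints is well studied; see, e.g., \cite{XuZhang}. The closest work is that of Li and Grigas \cite{LiGrigas}. They analyze accelerated block-coordinate methods, with common smoothness and strong convexity constants, in terms of the largest singular value of a block and the smallest singular value of the whole matrix. The ratio of these two numbers is $\sqrt{\kappa_A/n}$. The same ratio appears if Katyusha \cite{AZ} is run on the dual of \eqref{eq:main}. Thus a gain of $\sqrt n$ from sampling is a familiar effect. The difficulty is to obtain it without losing the other two resources. The dual approach needs a gradient of a Fenchel conjugate, that is, a full local minimization, for every sample. A method that spends one gradient and one product per block update pays the larger of the two counts for both.

\begin{table}[h]
\centering
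\caption{Complexities for \eqref{eq:main}, without the factor $\log\frac1\eps$. Ours hold in expectation. $\Delta$ is the diameter of $\mathcal G$. One can always take $\kappa_i\le\kappa_f$, $\omega_i\le\sqrt{\kappa_f\kappa_A/n}$ and $\om\le\sqrt{\kappa_f\kappa_A}$.}\label{tab:main}
\smallskip\small
\begin{tabular}{|l|c|c|c|}\hline
Method & Gradients at node $i$ & Products at node $i$ & Rounds\\\hline
\cite{Y25} & $\sqrt{\kappa_f}$ & $\sqrt{\kappa_f\kappa_A}$ & $\sqrt{\kappa_f\kappa_A\kappa_W}$\\\hline
Corollary~\ref{cor:main}, $1\le\nu\le\sqrt n$ & $\sqrt{\kappa_f}$ & $1+\sqrt{\kappa_f\kappa_A}/\nu$ & $\sqrt{\kappa_f\kappa_A\kappa_W}\log2\nu$\\\hline
Theorem~\ref{thm:main} & $\sqrt{\kappa_i}$ & $1/\log(1+1/\omega_i)$ & $\om\min\{\Delta,\sqrt{\kappa_W}\log 2\nu\}$\\\hline
\end{tabular}
\end{table}

Our contribution is one method that attains the optimal gradient count and the optimal product count at all nodes at once (Theorems~\ref{thm:main} and~\ref{thm:lower}). The case $\nu=1$ of Corollary~\ref{cor:main} recovers the three bounds of \cite{Y25} in expectation. Theorem~\ref{thm:price} explains the randomization and the logarithm.

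We use several known ideas. The pull towards an anchor is the negative momentum of \cite{AZ}, in the loopless form of \cite{KHR}. Reusing one gradient over many steps is gradient sliding \cite{LOZ}; updates at several rates also appear in \cite{ZJ}. The multiplier is extrapolated as in \cite{CP}, and tracking is combined with multi-step gossip as in \cite{Ye}. Unbiased estimation by random truncation \cite{RG} was applied to proximal points in \cite{Asi,RECAPP}. The logarithmic gain for small $\omega_i$ is the analogue of a result for finite sums \cite{Hannah}. The lower bounds use Nesterov's chain \cite{Nes}, split between nodes as in \cite{Scaman,Y25}, and an adversary in the style of \cite{WS}. Subdivided expanders were used earlier for lower bounds in consensus optimization; see the account in \cite{YK}.

\section{Mathematical setting and assumptions}\label{sec:setting}

Norms are Euclidean or spectral, and $\lambda_{\min}^+$ is the smallest positive eigenvalue. A bold letter denotes a stack $\bz=(z_1,\dots,z_n)\in(\R^m)^n$ with one block per node. Its mean is $\bar z=\frac1n\sum_iz_i$, and $\bQ\bz=(z_i-\bar z)_i$ is its disagreement part. We assume $n\ge2$.

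\begin{assumption}\label{ass:f}
Each $f_i$ is $L_i$-smooth and $\mu_i$-strongly convex, with $\mu_i>0$. We write $\kappa_i=L_i/\mu_i$.
\end{assumption}

\begin{assumption}\label{ass:A}
Problem \eqref{eq:main} is feasible and some $A_i$ is nonzero. We are given positive numbers $\lambda,\om,\omega_1,\dots,\omega_n$ such that
\[
\lambda\le\lambda_{\min}^+\Big(\sum_i\frac{A_iA_i^\top}{L_i}\Big),\qquad
\lambda_{\max}\Big(\sum_i\frac{A_iA_i^\top}{\mu_i}\Big)\le\lambda\om^2,\qquad
\alpha_i:=\frac{\|A_i\|}{\sqrt{\lambda\mu_i}}\le\omega_i\le\om .
\]
\end{assumption}

Thus $\om^2\ge1$ bounds the condition number of the dual problem, and $\omega_i$ measures how strongly node $i$ is coupled to it. For gossip we also use a number $\nu\ge1$ with
\begin{equation}\label{eq:nu}
n\alpha_i\alpha_j\le\nu\,\om\,\omega_j\quad\text{for all }i,j .
\end{equation}
The choice $\nu=n$ is always valid.

\begin{assumption}\label{ass:W}
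The gossip matrix $W\in\R^{n\times n}$ is symmetric and positive semidefinite, its kernel consists of the constant vectors, and $W_{ij}=0$ for distinct non-adjacent $i,j$. Its positive eigenvalues lie in a known interval whose endpoints have ratio $\kappa_W$.
\end{assumption}

We call the setting of \cite{Y25} the \emph{uniform setting}. There $L_i=L_f$, $\mu_i=\mu_f$, $\sqn{A_i}\le L_A$ and $\mu_A\le\lambda_{\min}^+(\frac1n\sum_iA_iA_i^\top)$, with $\kappa_f=L_f/\mu_f$ and $\kappa_A=L_A/\mu_A$. Taking $\lambda=n\mu_A/L_f$ gives $n\alpha_i^2\le\kappa_f\kappa_A$. Hence, for every $\nu\in[1,\sqrt n]$, Assumption~\ref{ass:A} and \eqref{eq:nu} hold with
\begin{equation}\label{eq:uniform}
\om=\sqrt{\kappa_f\kappa_A},\qquad\omega_i=\sqrt{\kappa_f\kappa_A}/\nu .
\end{equation}

Let $x^*$ be the solution and $x^0$ the starting point. A random point $x$ is an \emph{$\eps$-solution} if
\[
\E\sum_i\mu_i\sqn{x_i-x_i^*}\le\eps E_0,\qquad
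E_0=\sum_i\Big(L_i\sqn{x_i^0-x_i^*}+\frac{\sqn{\nabla f_i(x_i^*)}}{\mu_i}+\frac n\lambda\sqn{A_ix_i^*-b_i}\Big).
\]
Passing to absolute accuracy only changes the argument of the logarithm.

\section{Derivation of the algorithm}\label{sec:derivation}

The method performs dual ascent on the multiplier of the constraint. It runs for $N$ \emph{epochs}, each made of short steps called \emph{ticks}. In a tick, every node receives a copy of the multiplier and returns an unbiased estimate of its contribution to the constraint. For a weakly coupled node, this rarely requires a product.

\subsection{Normalization and time scales}\label{sec:scales}

Use $\sqrt{\mu_i}\,x_i$ as the variable of node $i$ and divide the constraint by $\sqrt\lambda$. From now on $\mu_i=\lambda=1$ and $L_i=\kappa_i$. With $\mathcal Z=\operatorname{range}(A_1\cdots A_n)$ we have
\begin{equation}\label{eq:norm}
\|A_i\|=\alpha_i\le\omega_i,\qquad\|(A_1\cdots A_n)\|\le\om,\qquad
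\sqn z\le\sum_i\sqn{A_i^\top z}/\kappa_i\quad(z\in\mathcal Z).
\end{equation}

The method uses two absolute constants $\gamma$ and $T$, fixed in Appendix~\ref{app:main}. Both $1/\gamma$ and $T$ are integers, and $8\le1/\gamma\le T$. We first increase some parameters, which preserves \eqref{eq:nu} and \eqref{eq:norm}. Round $\om$ up to an integer. Call node $i$ \emph{light} if $\omega_i\le T^{-2}$. For such a node, set
\[
\Lambda_i=\min\{N,\lfloor\log_T(1/\omega_i)\rfloor-1\}\ge1
\]
and raise $\omega_i$ to $T^{-\Lambda_i-1}$. Call the other nodes \emph{regular} and raise their $\omega_i$ to $\max\{1,\omega_i\}$. Then put
\[
h=\frac\gamma\om,\qquad K=\frac Th,\qquad p_i=\frac{\omega_i}{4\om}.
\]
For a regular node, also put
\[
q_i=\min\{p_i,2h\sqrt{\kappa_i}\},\qquad\theta_i=p_i+q_i,\qquad\sigma_i=h/q_i .
\]
Note that $1/K\le h\le q_i\le p_i\le\frac14$. A regular node is \emph{linearized} if $2h\sqrt{\kappa_i}\le p_i$; then $\kappa_i\sigma_i^2=\frac14$. Otherwise it is \emph{proximal}; then $q_i=p_i$ and $\kappa_i\sigma_i^2>\frac14$. Roughly, a linearized node can afford more products than gradients, and a proximal node more gradients than products.

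\subsection{Unbiased inner loops}

Solving local subproblems accurately would cost extra logarithmic factors. We solve them crudely, but without bias.

\begin{lemma}[cf.\ \cite{RG,RECAPP}]\label{lem:debias}
Let $\|y_k-y_\infty\|\le2^{-k}r$ for all $k\ge0$, and let $l\ge0$ be an integer. Draw $j\ge1$ with $\mathbb P(j=k)=2^{-k}$ and put $\hat y=y_l+2^j(y_{l+j}-y_{l+j-1})$. Then $\E\hat y=y_\infty$, $\E\sqn{\hat y-y_\infty}\le9\cdot4^{-l}r^2$ and $\E(l+j)=l+2$.
\end{lemma}

Let $F$ be $1$-strongly convex and $L$-smooth, with minimizer $\eta$. After $k$ steps from a point $a$, Nesterov's method has function error at most $4L\sqn{a-\eta}/k^2$ \cite[Section~2.2]{Nes}. So $\lceil6\sqrt L\rceil$ steps halve the distance to $\eta$. Apply Lemma~\ref{lem:debias} with $l=5$ to the sequence of restarts. This gives a procedure $\Est(F,a)$ that uses $O(\sqrt L)$ gradients in expectation and satisfies
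\begin{equation}\label{eq:est}
\E\,\Est(F,a)=\eta,\qquad\E\sqn{\Est(F,a)-\eta}\le\delta\sqn{\eta-a},\qquad\delta=\tfrac1{40}.
\end{equation}

We also need a procedure $\Avg$ that always preserves the mean of a stack and satisfies
\begin{equation}\label{eq:avg}
\E\,\bQ\Avg(\bz)=0,\qquad\E\sqn{\bQ\Avg(\bz)}\le\rho^2\sqn{\bQ\bz},\qquad\rho=1/(\nu T).
\end{equation}
The \emph{tree version} computes the exact mean along a breadth-first spanning tree, in at most $2\Delta$ rounds. The \emph{gossip version} uses a polynomial $\mathcal P$ of degree at most $\lceil\sqrt{\kappa_W}\rceil$ with $\mathcal P(0)=0$ and $|1-\mathcal P|\le\frac4{15}$ on the positive spectrum of $W$ \cite[Lemma~3]{Y25}. It applies Lemma~\ref{lem:debias} to $y_k=((I-\mathcal P(W))^k\otimes I_m)\bz$ with $l=\lceil\log_2(3\nu T)\rceil$. This takes $O(\sqrt{\kappa_W}\log2\nu)$ multiplications by $W$ in expectation.

Every call to $\Est$ or $\Avg$ uses fresh randomness. Random choices common to all nodes come from a shared seed.

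\subsection{Local procedures}\label{sec:local}

We drop the index $i$. A \textbf{regular node} stores three points $a,c,w$, a vector $\zeta\in\R^m$ and a weight $\tau\ge0$. They define the $1$-strongly convex model
\begin{equation}\label{eq:F}
F(x)=\tfrac12\sqn{x-a}+\ip{A^\top\zeta}{x}+\tau\big[\ell((1-\sigma)w+\sigma x)+\ip{a-c}{x}\big].
\end{equation}
At a proximal node, $\ell=f$. At a linearized node, $\ell$ is the affine function tangent to $f$ at $(1-\sigma)w+\sigma c$. In that case the minimizer of $F$ is explicit, and $\Est$ returns it exactly. The point $a$ is the \emph{anchor}, and $Aa$ is kept in memory. The product $A^\top\zeta$ is computed only when $\Est(F,a)$ is called.

A proximal node also keeps a \emph{record} $(F^-,a^-,\hat\eta^-)$ of its last anchor update, with the vector $A^\top\zeta$ in $F^-$ already evaluated. Define
\[
\Debt=(1-\sigma)\big(\hat\eta^--\Est(F^-,a^-)\big),
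\]
and $\Debt=0$ when there is no record. The reason for this term is as follows. The stored point $w$ contains an estimation error, which can make $f(w)$ large. The analysis therefore follows the error-free point, which the node does not know. This shifts the response that the node should give, and $\Debt$ is an unbiased estimate of the shift.

\begin{algorithm}[H]
\caption{Tick $t\ge1$ of a regular node, with inputs $z\in\R^m$ and $U\in[0,1]$}\label{alg:tick}
\begin{algorithmic}[1]
\State $\zeta:=(1-\theta)\zeta+hz$,\quad $\tau:=(1-\theta)\tau+q$
\State Toss a private coin: with probability $p$ set $\hat\xi:=a+\frac1p(\Est(F,a)+\Debt-a)$; otherwise $\hat\xi:=a$
\If{$U\le p$}\Comment{anchor update}
\State $\hat\eta:=\Est(F,a)$,\quad $a':=\hat\eta+\Debt$
\State If the node is proximal, replace the record by $(F,a,\hat\eta)$
\State If $U\le q$, set $w:=(1-\sigma)w+\sigma\hat\eta$ and $c:=a'$
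\State $a:=a'$,\quad $\zeta:=0$,\quad $\tau:=0$
\EndIf
\State \textbf{Output:} $A\hat\xi$
\end{algorithmic}
\end{algorithm}

In tick $0$, a regular node sets $a:=c:=w$, $\zeta:=0$, $\tau:=0$ and $\hat\xi:=a$, and outputs $A\hat\xi$.

A \textbf{light node} stores only $a$, $Aa$ and $\zeta$. Its model is $F(x)=f(x)+\ip{A^\top\zeta}x$. In tick $t\ge1$ it sets $\zeta:=(1-h)\zeta+hz$, executes line~2 with $\Debt=0$, and outputs $A\hat\xi$. Tick $0$ is the same without the update of $\zeta$. The anchor changes only in a \emph{refresh}, where restarts of Nesterov's method replace $a$ by a point $a'$ with
\begin{equation}\label{eq:refresh}
\sqn{a'-\argmin F}\le T^{-\Lambda}\sqn{a-\argmin F}.
\end{equation}

\section{Main results}\label{sec:results}

\subsection{Algorithm}

In Algorithm~\ref{alg:main}, the stack $\bz_t$ holds the copies of the multiplier, and $\br_t$ holds the estimates of the constraint residual. The blocks of the offset $\bo$ always sum to $-\sum_ib_i$.

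\begin{algorithm}[H]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State $\bz_0:=0$, $\bo:=-(b_i)_i$. Regular nodes: $w:=x_i^0$, no record. Light nodes: $a:=x_i^0$, $\zeta:=0$
\For{epoch $k=1,\dots,N$}
\For{$t=0,\dots,K$}
\State If $t\ge1$, set $\bz_t:=\Avg(\bz_{t-1}+h(2\br_{t-1}-\br_{t-2}))$, where $\br_{-1}:=\br_0$
\State Draw a common $U_t$ uniformly from $[0,1]$
\State Each node $i$ performs tick $t$ with inputs $z_{i,t},U_t$ and outputs $v_{i,t}=A_i\hat\xi_{i,t}$
\State $\br_t:=n\,\Avg(\bv_t+\bo)$,\quad $\bo:=\br_t/n-\bv_t$
\EndFor
\State $\bz_0:=\bz^+$, where $\bz^+=\frac2{K(K+1)}\sum_{t=1}^K(K+1-t)\bz_t$
\State Take an independent uniform $J\in\{1,\dots,K\}$ (it may be drawn in advance)
\State Regular nodes restore $w$ and the record, and light nodes restore $\zeta$, to their values just before tick $J$
\State Light node $i$ refreshes if $\Lambda_i$ divides $k$ or $k=N$
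\EndFor
\State \textbf{Output:} $x_i=w$ at regular nodes and $x_i=a$ at light nodes
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:f} and~\ref{ass:A} hold, let $0<\eps\le\frac12$, and put $N=\lceil\log_2(8/\eps)\rceil$. Then Algorithm~\ref{alg:main} outputs an $\eps$-solution. In expectation, each node $i$ computes
\[
O\Big(\sqrt{\kappa_i}\log\frac1\eps\Big)\ \text{gradients}\qquad\text{and}\qquad
O\Big(1+\frac{\log(1/\eps)}{\log(1+1/\omega_i)}\Big)\ \text{products}.
\]
The tree version uses $O(\om\Delta\log\frac1\eps)$ communication rounds. Under Assumption~\ref{ass:W} and \eqref{eq:nu}, the gossip version uses $O(\om\sqrt{\kappa_W}\log(2\nu)\log\frac1\eps)$ multiplications by $W$ in expectation. All hidden constants are absolute.
\end{theorem}

Since $\omega\le1/\log(1+1/\omega)\le1+\omega$, the choice \eqref{eq:uniform} gives the following.

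\begin{corollary}\label{cor:main}
In the uniform setting, for every $\nu\in[1,\sqrt n]$, the gossip version finds an $\eps$-solution at an expected cost of $O(\sqrt{\kappa_f}\log\frac1\eps)$ gradients per node, $O((1+\sqrt{\kappa_f\kappa_A}/\nu)\log\frac1\eps)$ products per node, and $O(\sqrt{\kappa_f\kappa_A\kappa_W}\log(2\nu)\log\frac1\eps)$ multiplications by $W$.
\end{corollary}

When $\Delta=O(\sqrt{\kappa_W})$, the tree version with $\nu=\sqrt n$ gives the full saving within the communication bound of \cite{Y25}. This covers complete graphs, and also paths, cycles and grids of fixed dimension with their Laplacians.

These are bounds on work. Different nodes multiply in different ticks, so there is no conflict with the lower bound of \cite{Y25} on synchronous steps. If $\nu\le\sqrt{\kappa_A}$ in Corollary~\ref{cor:main}, all nodes are linearized and compute their gradients in the same ticks. The synchronous gradient and product steps are then also within the bounds of \cite{Y25}. For proximal and light nodes we make no claim about parallel gradient time.

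\subsection{Lower bounds}

We use a linear-span model like that of \cite{Y25}, but let nodes act individually. Node $i$ has a private subspace $\mathcal M_i$, initially $\{0\}$, and a shared subspace $\mathcal H_i$, initially spanned by $b_i$. There are three operations.
\begin{enumerate}
\item A gradient at node $i$ adds $\nabla f_i(x)$ to $\mathcal M_i$, for one $x\in\mathcal M_i$.
\item A product at node $i$ adds $A_ix$ to $\mathcal H_i$ for one $x\in\mathcal M_i$, or adds $A_i^\top y$ to $\mathcal M_i$ for one $y\in\mathcal H_i$.
\item A communication round adds to every $\mathcal H_i$ the shared subspaces of all neighbors of $i$.
\end{enumerate}
Operations may be chosen randomly and adaptively, and the output satisfies $x_i\in\mathcal M_i$. Algorithm~\ref{alg:main} with $x^0=0$ is of this form. As in \cite{Y25}, the hard problems are set in $\ell_2$. The bounds hold for all $\eps$ below a threshold that depends on the parameters but not on the algorithm.

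\begin{theorem}\label{thm:lower}
Let $(\kappa_i,\omega_i,\om)$ be the constants of any problem that satisfies Assumptions~\ref{ass:f} and~\ref{ass:A}. Let $\mathcal V_1,\mathcal V_2$ be disjoint nonempty sets of nodes of any connected graph, and put $\omega_*^2=\min\{\om^2,\sum_{\mathcal V_1}\omega_i^2,\sum_{\mathcal V_2}\omega_i^2\}$. There is a single problem with constants $(\kappa_i,\sqrt2\omega_i,\sqrt2\om)$ on which every algorithm that outputs an $\eps$-solution uses, in expectation,
\begin{align*}
&\Omega\big(\sqrt{\kappa_i-1}\,\log(1/\eps)\big)&&\text{gradients at every node }i,\\
&\Omega\big(\log(1/\eps)/\log(1+1/\omega_i)\big)&&\text{products at every node }i,\\
&\Omega\big(\operatorname{dist}(\mathcal V_1,\mathcal V_2)\,\omega_*\log(1/\eps)\big)&&\text{communication rounds}.
\end{align*}
For any $\kappa_f\ge1$ and $\kappa_A\ge2$, the same bounds hold within the uniform setting, with $\kappa_i=\kappa_f$ and $n\omega_i^2=\om^2=\kappa_f\kappa_A/2$.
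\end{theorem}

So the product count of Theorem~\ref{thm:main} is optimal for every admissible choice of the constants, and the gradient count is optimal whenever $\kappa_i\ge2$. Taking two nodes at distance $\Delta$ with $\omega_i=\om$ shows that, as a function of $\om$, the tree bound cannot be improved on any graph. On a path it is also optimal in the uniform setting, as the two outer thirds show.

One may still ask whether the saving can be obtained deterministically, or with no logarithm in the gossip bound. An algorithm is \emph{deterministic} if each operation is a function of the oracle answers received so far. The \emph{schedule} of a run consists of its number of rounds $N_W$ and the number of products at each node before, between and after the rounds. An algorithm is \emph{topology-blind} if the law of its schedule does not change when the nodes, with their data, are placed differently on the vertices of the graph. The method of \cite{Y25} and our gossip version are topology-blind. Let $\bar N_A$ be the expected total number of products divided by $n$.

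\begin{theorem}\label{thm:price}
Fix $\kappa_f\ge1$ and $\kappa_A\ge2$, and put $\mathcal T=\sqrt{\kappa_f\kappa_A}\log\frac1\eps$. Consider algorithms that output an $\eps$-solution of every problem in the uniform setting with these constants.
\begin{enumerate}
\item[(a)] On any graph, a deterministic algorithm has $\bar N_A=\Omega(\mathcal T)$ in the worst case.
\item[(b)] Let $\vartheta>0$ and let $\kappa_W$ exceed an absolute constant. For infinitely many $n$ there are a graph, whose Laplacian has condition number at most $\kappa_W$, and a problem on which every topology-blind algorithm satisfies
\[
\bar N_A=\Omega(n^{-\vartheta}\mathcal T)\qquad\text{or}\qquad\E N_W=\Omega(\mathcal T\sqrt{\kappa_W}\log n).
\]
The hidden constants depend only on $\vartheta$.
\end{enumerate}
\end{theorem}

We leave one question open. On graphs with $\Delta\gg\sqrt{\kappa_W}$, we do not know whether a method that adapts its schedule to the graph can combine the full saving with $O(\mathcal T\sqrt{\kappa_W})$ rounds.

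\appendix

\section{Analysis of the algorithm}

\subsection{Proof of Lemma~\ref{lem:debias}}

The mean of $\hat y$ is the telescoping series $y_l+\sum_{k\ge1}(y_{l+k}-y_{l+k-1})=y_\infty$. Since $\|y_{l+k}-y_{l+k-1}\|\le3\cdot2^{-l-k}r$, the variance is at most $\E\sqn{\hat y-y_l}\le\sum_{k\ge1}2^k\cdot9\cdot4^{-l-k}r^2=9\cdot4^{-l}r^2$. Finally, $\E j=2$.\qed

\subsection{One epoch at one node}

\textbf{Moving the solution to the origin.} Choose $z^*\in\mathcal Z$ with $\nabla f_i(x_i^*)=-A_i^\top z^*$ for all $i$. Subtract $x_i^*$ from all primal points of node $i$, subtract $z^*$ from every $z_{i,t}$, and add $A_ix_i^*$ to $o_i$. Replace $f_i$ by $f_i(x_i^*+\cdot)-f_i(x_i^*)+\ip{A_i^\top z^*}\cdot$. From $\zeta$ subtract $\sigma\tau z^*$ at a regular node and $z^*$ at a light node. Each model $F$ is then only translated and changed by a constant. Because $\sigma q=h$, all updates keep their form. So we may assume
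\[
x^*=0,\quad z^*=0,\quad\sum_io_i=0,\quad f_i(0)=0,\quad\sqn x\le2f_i(x),\quad\sqn{\nabla f_i(x)}\le2\kappa_if_i(x).
\]

\textbf{Conventions.} Fix an epoch. The symbol $\E$ denotes expectation given the state at its start. The symbol $\E_t$ also conditions on everything up to and including $\bz_t$, but not on the random choices of tick $t$. We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$ \emph{that does not depend on $\gamma$ or $T$}. All iterates have finite second moments. This follows by induction from \eqref{eq:est}, \eqref{eq:avg} and $\|\argmin F-a\|\le\|\nabla F(a)\|$.

\textbf{Local potentials.} At a regular node with a record, let $\eta^-=\argmin F^-$ and
\[
e=\hat\eta^--\eta^-,\qquad u=\sqn e+\delta\sqn{\eta^--a^-}.
\]
Without a record, let $e=0$ and $u=0$. Define
\[
d=(1-\sigma)e,\qquad\bar w=w-\sigma e,\qquad\Psi=f(\bar w)+u .
\]
Then $\sqn w\le4\Psi$. By \eqref{eq:est}, a call to $\Debt$ has mean $d$ and second moment at most $u$.

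At a light node, let $j\in\{0,\dots,\Lambda-1\}$ be the number of epochs completed since the last refresh, or since the start. Define $\Psi=F(0)-\min F+T^{-j}\sqn a$.

Below, $\Psi$ and $\Psi^+$ are the values before and after the epoch. Put $s_t=A^\top z_t$ and $\xi_t=\E_t\hat\xi_t$.

\begin{lemma}\label{lem:node}
There is an absolute constant $C_0$, independent of $\gamma$ and $T$, such that at every node the number $D=8\Psi-h\,\E\sum_{t=1}^K\ip{s_t}{\xi_t}$ satisfies
\begin{align}
\E\Big[\sqn{\xi_0}+\sqn{\xi_K}+\sum_{t=1}^K\sqn{\xi_t-\xi_{t-1}}+p^2\sum_{t=0}^K\sqn{\hat\xi_t-\xi_t}\Big]&\le C_0D,\label{eq:a}\\
\E\big[\Psi^++\sqn{A^\top z^+}/\kappa\big]&\le C_0D/T.\label{eq:b}
\end{align}
\end{lemma}

Put $Z_k=h\sum_{t=1}^ks_t$. Then $A^\top z^+=\frac2{T(K+1)}\sum_{k=1}^KZ_k$. By convexity, the bound on the second term of \eqref{eq:b} follows from
\begin{equation}\label{eq:Z}
\frac1K\sum_{k=1}^K\E\sqn{Z_k}\lesssim T\kappa D .
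\end{equation}

\begin{proof}[Proof for a regular node]
\emph{Step 1: one tick.} Define
\[
R=F(-d)-\min F,\qquad V=(1-\theta)R+\tfrac12\sqn{a+d}+\tfrac12\sqn{c+d}+f(\bar w)+2u .
\]
Consider a tick $t\ge1$. Let $F$ and $F'$ be the models before and after line~1 of Algorithm~\ref{alg:tick}. By \eqref{eq:F}, up to an additive constant,
\[
F'(x)=(1-\theta)F(x)+h\ip sx+q\,\ell((1-\sigma)w+\sigma x)+\tfrac p2\sqn{x-a}+\tfrac q2\sqn{x-c}.
\]
Put $\eta=\argmin F'$, $y=(1-\sigma)w+\sigma\eta$ and $\xi^\circ=\argmin F+d$. Line~2 gives $\xi=\eta+d$. Let $R'=F'(-d)-F'(\eta)$. By strong convexity,
\[
R'\ge\tfrac12\sqn\xi,\qquad F(-d)-F(\eta)\le R-\tfrac12\sqn{\xi-\xi^\circ}.
\]
Next, $(1-\sigma)w-\sigma d=(1-\sigma)\bar w$, and
\[
\ell((1-\sigma)\bar w)\le f((1-\sigma)\bar w)\le(1-\sigma)f(\bar w),\qquad\ell(y)\ge f(y)-\tfrac18\sqn{\eta-c}.
\]
The last inequality is trivial at a proximal node. At a linearized node it follows from smoothness and $\kappa\sigma^2=\frac14$. Using $\theta\le\frac12$ and $q\sigma=h$, we get
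\begin{equation}\label{eq:R}
\begin{split}
R'\le{}&(1-\theta)R-\tfrac14\sqn{\xi-\xi^\circ}-h\ip s\xi+(q-h)f(\bar w)-qf(y)\\
&+\tfrac p2\sqn{a+d}+\tfrac q2\sqn{c+d}-\tfrac p2\sqn{\eta-a}-\tfrac{3q}8\sqn{\eta-c}.
\end{split}
\end{equation}

Suppose that $U\le p$. The new value of $a+d$ is
\[
\xi+(2-\sigma)(\hat\eta-\eta)+(\Debt-d).
\]
The last two terms are independent and centered, and they vanish at a linearized node. Their total variance is at most $\varsigma:=4\delta\sqn{\eta-a}+u$. The new $R$ equals the new $\frac12\sqn{a+d}$, so both have mean at most $R'+\varsigma/2$. The new $u$ has mean at most $2\delta\sqn{\eta-a}$.

If also $U\le q$, then the new $c+d$ equals the new $a+d$, and the new $\bar w$ is exactly $y$. If $U>q$, then $c+d$ and $\bar w$ do not change, because $p=q$ at a proximal node and $e=0$ at a linearized one. Therefore the value $V^{\rm new}$ after the tick satisfies
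\begin{align*}
\E_tV^{\rm new}\le{}&R'+\tfrac32p\varsigma+\tfrac{1-p}2\sqn{a+d}+\tfrac{1-q}2\sqn{c+d}\\
&+(1-q)f(\bar w)+qf(y)+2(1-p)u+4p\delta\sqn{\eta-a}.
\end{align*}
Insert \eqref{eq:R} and $10\delta=\frac14$. This gives
\begin{equation}\label{eq:step}
\E_tV^{\rm new}\le V-h\ip s\xi-\tfrac14\Gamma,\qquad
\Gamma:=\sqn{\xi-\xi^\circ}+p\sqn{\eta-a}+q\sqn{\eta-c}+pu+hf(\bar w).
\end{equation}

\emph{Step 2: summation.} A subscript $t$ on $a,c,w,\bar w,d,u,V,\xi^\circ$ denotes the value just before tick $t$. The subscript $K+1$ denotes the value just after tick $K$. We have $a_1=c_1=w_1$, and $w+d=\bar w+e$ has squared norm at most $4f(\bar w)+2u$. Hence $V_1\le7\Psi$, and summing \eqref{eq:step} yields
\begin{equation}\label{eq:sum}
\Psi+\E V_{K+1}+\tfrac14\sum_{t=1}^K\E\Gamma_t\le D .
\end{equation}
Sum the identities $\E f(\bar w_{t+1})=(1-q)\E f(\bar w_t)+q\E f(y_t)$ and multiply by $\sigma\le1$. We obtain
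\begin{equation}\label{eq:y}
h\sum_{t=1}^K\E f(y_t)\le h\sum_{t=1}^K\E f(\bar w_t)+\E V_{K+1}\le4D .
\end{equation}
Since $p\ge h$, we also have $\E\Psi^+=\frac1K\sum_{t=1}^K\E[f(\bar w_t)+u_t]\le4D/T$.

\emph{Step 3: proof of \eqref{eq:a}.} We have $\hat\xi_0=\xi_0=w_1$. So $\sqn{\xi_0}\le4\Psi$ and $\sqn{\xi_1^\circ-\xi_0}=\sqn{d_1}\le\Psi$. For $t\ge1$, the vector $\xi_{t+1}^\circ-\xi_t$ vanishes unless $U_t\le p$. By Step~1 it is centered, and $\E_t\sqn{\xi_{t+1}^\circ-\xi_t}\le p\varsigma\le\Gamma_t$. Together with $\sqn{\xi_t-\xi_t^\circ}\le\Gamma_t$ and \eqref{eq:sum}, this bounds the increments of $\xi_t$. It also gives $\E\sqn{\xi_K}\le\E\sqn{\xi_{K+1}^\circ}\le4\E V_{K+1}$. Finally,
\[
\E_t\sqn{\hat\xi_t-\xi_t}\le\E_t\sqn{\hat\xi_t-a_t}\le\tfrac2p\big((1+\delta)\sqn{\eta_t-a_t}+u_t\big)\le3\Gamma_t/p^2 .
\]

\emph{Step 4: proof of \eqref{eq:Z}.} Let $S_t$ and $\tau_t$ be the values of $A^\top\zeta$ and $\tau$ after line~1 of tick $t$. Let $\beta_t$ be the indicator of $U_t\le p$. Then $S_1=hs_1$ and $S_{t+1}=(1-\theta)(1-\beta_t)S_t+hs_{t+1}$. With $\theta'=\theta+(1-\theta)p\le3p$, this gives
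\begin{equation}\label{eq:split}
Z_k=S_k+(1-\theta)\sum_{t<k}(\beta_t-p)S_t+\theta'\sum_{t<k}S_t .
\end{equation}
The optimality condition for $\eta_t$ reads
\[
S_t=-(\eta_t-a_t)-G_t,\qquad G_t=\tau_t\big[\sigma\nabla\ell(y_t)+a_t-c_t\big].
\]
Here $\tau_t\le q/\theta\le q/p$ and $\sigma\|\nabla\ell(y_t)\|\le\sigma\sqrt{2\kappa f(y_t)}+\frac14\|\eta_t-c_t\|$. Since $q\le p$ and $q\le2h\kappa$,
\[
p^2\sqn{G_t}\lesssim h^2\kappa f(y_t)+q^2\sqn{\eta_t-c_t}+q^2\sqn{\eta_t-a_t}\lesssim h\kappa\big(hf(y_t)+\Gamma_t\big).
\]
By \eqref{eq:sum}, \eqref{eq:y} and $h\le p$,
\begin{equation}\label{eq:GS}
p^2\sum_t\E\sqn{G_t}\lesssim h\kappa D,\qquad p\sum_t\E\sqn{S_t}\lesssim\kappa D .
\end{equation}
The second bound handles the first term of \eqref{eq:split}, on average over $k$, because $1/K\le p$. It also handles the second term, whose summands are martingale differences. By the Cauchy--Schwarz inequality, the first bound gives $\E\sqn{p\sum_{t<k}G_t}\lesssim Kh\kappa D=T\kappa D$.

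It remains to treat $H_k=p\sum_{t<k}(\eta_t-a_t)$. At a proximal node $p=q\le2h\kappa$, so
\[
\E\sqn{H_k}\le Kp\sum_t\E\Gamma_t\lesssim T\kappa D .
\]
At a linearized node $a_{t+1}-a_t=\beta_t(\eta_t-a_t)$, so
\[
H_k=\eta_k-(\eta_k-a_k)-a_1-\sum_{t<k}(\beta_t-p)(\eta_t-a_t).
\]
The last sum has second moment at most $\sum_t\E\Gamma_t$. Also $\sqn{a_1}\le4\Psi$ and $\frac1K\sum_k\sqn{\eta_k-a_k}\le\sum_k\Gamma_k$. Finally $w_k=\bar w_k$, so
\[
\sqn{\eta_k}=4\kappa\sqn{y_k-(1-\sigma)w_k}\le16\kappa\big(f(y_k)+f(\bar w_k)\big).
\]
By \eqref{eq:sum}, \eqref{eq:y} and $1/K\le h$, we get $\frac1K\sum_k\E\sqn{H_k}\lesssim\kappa D$. This proves \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof for a light node]
Let $F_t$ and $\zeta_t$ be the values used in line~2 of tick $t$, and put $R_t=F_t(0)-\min F_t$. Then $\xi_t=\argmin F_t$, $\sqn{\xi_t}\le2R_t$ and $\sqn{A^\top\zeta_t}=\sqn{\nabla F_t(0)}\le2\kappa R_t$. Since $F_t=(1-h)F_{t-1}+h(f+\ip{s_t}\cdot)$ and $f\ge0$,
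\[
R_t\le(1-h)\big(R_{t-1}-\tfrac12\sqn{\xi_t-\xi_{t-1}}\big)-h\ip{s_t}{\xi_t}.
\]
Summing and using $R_0\le\Psi$, we get
\[
\Psi+\E R_K+\sum_{t=1}^K\E\big[hR_{t-1}+\tfrac14\sqn{\xi_t-\xi_{t-1}}\big]\le D .
\]
Next, $p^2\E_t\sqn{\hat\xi_t-\xi_t}\le p(1+\delta)\sqn{\xi_t-a}\lesssim pR_t+p\sqn a$. Here $p=h\omega/(4\gamma)\le hT^{-\Lambda}$. Hence $p\le h$ and $(K+1)p\le2T^{1-\Lambda}\le2T^{-j}$. This proves \eqref{eq:a}.

The identity $Z_k=A^\top\zeta_k-A^\top\zeta_0+h\sum_{t=1}^kA^\top\zeta_{t-1}$ gives $\sqn{Z_k}\le6\kappa\big(R_k+R_0+Th\sum_{t=1}^KR_{t-1}\big)$, which implies \eqref{eq:Z}.

The restored model is $F_{J-1}$, and $\E R_{J-1}\le D/T$. Without a refresh, the anchor term of $\Psi^+$ is $T^{-j-1}\sqn a\le\Psi/T$. With a refresh, \eqref{eq:refresh} bounds it by
\[
\sqn{a'}\le6\sqn{\xi_{J-1}}+4T^{-\Lambda}\sqn a\le12R_{J-1}+4\Psi/T .
\]
In both cases $\E\Psi^+\lesssim D/T$.
\end{proof}

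\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $\alpha=\max_i\alpha_i$ and $B=nh^2\alpha/\nu$. By \eqref{eq:nu}, $B\|A_i\|\le h^2\om\omega_i=4\gamma^2p_i\le p_i$. At the start of an epoch, define
\[
\Phi=\sum_i\Psi_i+\sqn{\bar z_0}+\frac1T\big(h^2\alpha^2\sqn{\bQ\bz_0}+B^2\sqn\bo\big).
\]
Let $D=\sum_iD_i\ge0$, with $D_i$ from Lemma~\ref{lem:node}. We show that the epoch halves $\Phi$ in expectation.

\emph{Step 1: disagreement.} Since $B\|A_i\|\le p_i\le1$, inequality \eqref{eq:a} gives
\begin{equation}\label{eq:v}
B^2\,\E\Big[\sqn{\bv_0}+\sqn{\bv_K}+\sum_{t=1}^K\sqn{\bv_t-\bv_{t-1}}\Big]\lesssim D .
\end{equation}
By \eqref{eq:avg}, $\E\sqn{\bQ\br_0}\le\rho^2n^2\E\sqn{\bv_0+\bo}$, and for $t\ge1$
\begin{align*}
\E\sqn{\bQ\br_t}&\le2\rho^2\big(\E\sqn{\bQ\br_{t-1}}+n^2\E\sqn{\bv_t-\bv_{t-1}}\big),\\
\E\sqn{\bQ\bz_t}&\le2\rho^2\big(\E\sqn{\bQ\bz_{t-1}}+h^2\E\sqn{\bQ(2\br_{t-1}-\br_{t-2})}\big).
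\end{align*}
Sum over $t$, using $2\rho^2\le\frac12$, $\rho\le1/T$ and $\rho nh^2\alpha=B/T$. We obtain
\begin{align}
Y&:=h^4\alpha^2\sum_{t=0}^K\E\sqn{\bQ\br_t}\lesssim\frac{B^2\sqn\bo+D}{T^2}\le\frac{\Phi+D}T,\label{eq:Y}\\
X&:=h^2\alpha^2\sum_{t=1}^K\E\sqn{\bQ\bz_t}\lesssim\frac{h^2\alpha^2\sqn{\bQ\bz_0}+Y}{T^2}\lesssim\frac{\Phi+D}T.\label{eq:X}
\end{align}

\emph{Step 2: the mean multiplier.} Since $\Avg$ preserves means, $\bar r_t=\sum_iA_i\hat\xi_{i,t}$. Put $g_t=\bar z_0+h\sum_{l=1}^t\bar r_l$. By induction, $\bar z_t=g_{t-1}+h\bar r_{t-1}$ for $t\ge1$. In particular, the mean multiplier stays in $\mathcal Z$ throughout the run. Moreover,
\[
\tfrac12\sqn{g_t}-\tfrac12\sqn{g_{t-1}}=h\ip{\bar z_t}{\bar r_t}+\tfrac{h^2}2\sqn{\bar r_t-\bar r_{t-1}}-\tfrac{h^2}2\sqn{\bar r_{t-1}} .
\]
Under $\E_t$, the errors $\hat\xi_{i,t}-\xi_{i,t}$ are centered and independent across nodes. Also $h\om=\gamma$ and $h\omega_i=4\gamma p_i$. So \eqref{eq:norm} and \eqref{eq:a} give
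\[
\frac{h^2}2\sum_{t=1}^K\E\sqn{\bar r_t-\bar r_{t-1}}
\le\frac32\gamma^2\sum_{i,t}\E\sqn{\xi_{i,t}-\xi_{i,t-1}}+48\gamma^2\sum_{i,t}p_i^2\E\sqn{\hat\xi_{i,t}-\xi_{i,t}}\le48\gamma^2C_0D .
\]
Since $\E_t\bar r_t=\sum_iA_i\xi_{i,t}$, summing the identity above yields
\[
-h\,\E\sum_{t=1}^K\sum_i\ip{A_i^\top\bar z_t}{\xi_{i,t}}\le\tfrac12\sqn{\bar z_0}+48\gamma^2C_0D .
\]
The error $z_{i,t}-\bar z_t$ has mean zero given the history before its call to $\Avg$, and that history determines $\xi_{i,t-1}$. Therefore
\[
-h\,\E\sum_{t=1}^K\sum_i\ip{A_i^\top(z_{i,t}-\bar z_t)}{\xi_{i,t}}
=-h\,\E\sum_{t=1}^K\sum_i\ip{A_i^\top(z_{i,t}-\bar z_t)}{\xi_{i,t}-\xi_{i,t-1}}\le\sqrt{XC_0D}.
\]
Add the last two displays and use the definition of $D$ and \eqref{eq:X}. For an absolute constant $C_1$,
\[
D\le8\Phi+48\gamma^2C_0D+C_1(\Phi+D)/\sqrt T .
\]
Fix $\gamma$ so that $48\gamma^2C_0\le\frac14$, and require $T\ge16C_1^2$. Then $D\le17\Phi$, and so $X,Y\lesssim\Phi/T$.

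\emph{Step 3: contraction.} By \eqref{eq:b}, $\sum_i\E\Psi_i^+\lesssim\Phi/T$. The vectors $\bQ\bz_t$, $t\ge1$, are martingale differences, and their weights in $\bz^+$ are at most $2/K=2h/T$. Hence $\alpha^2\E\sqn{\bQ\bz^+}\le4X/T^2$. By \eqref{eq:norm} and \eqref{eq:b},
\[
\E\sqn{\bar z^+}\le2\sum_i\E\sqn{A_i^\top z_i^+}/\kappa_i+2\alpha^2\E\sqn{\bQ\bz^+}\lesssim\Phi/T .
\]
The new offset has mean zero, so $\bo^+=\bQ\br_K/n-\bQ\bv_K$. As $B/n\le h^2\alpha$, \eqref{eq:v} and \eqref{eq:Y} give $B^2\E\sqn{\bo^+}\lesssim Y+D\lesssim\Phi$. Altogether $\E\Phi^+\lesssim\Phi/T$. We fix $T$ so large that $\E\Phi^+\le\Phi/2$.

\emph{Step 4: accuracy.} We bound the initial potential in the normalized but unshifted variables. For both kinds of nodes, $\Psi_i\le\kappa_i\sqn{x_i^0-x_i^*}+\frac12\sqn{\nabla f_i(x_i^*)}$. By \eqref{eq:norm}, $\sqn{z^*}\le\sum_i\sqn{\nabla f_i(x_i^*)}$ and $n\alpha^2\ge1$. Since $B\alpha\le1$, we have $B^2\le n$. The shifted offset has blocks $A_ix_i^*-b_i$, and $\bQ\bz_0=0$. So initially $\Phi\le2E_0$.

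All light nodes refresh after the last epoch. Hence the output satisfies $\sqn{x_i-x_i^*}\le4\Psi_i$ at every node, and the expected error is at most $8\cdot2^{-N}E_0\le\eps E_0$.

\emph{Step 5: cost.} Now $\gamma$ and $T$ are absolute constants, so $K=O(\om)$. An epoch makes $2K+1$ calls to $\Avg$, which gives both communication bounds.

A regular node uses one product in tick $0$, two for each success of the coin in line~2, and two for each anchor update. This is $1+4Kp_i=O(\max\{1,\omega_i\})$ per epoch in expectation. The original $\omega_i$ exceeds $T^{-2}$, so this is $O(1/\log(1+1/\omega_i))$.

A linearized node needs a gradient only when $w$ and $c$ are set, that is, $1+Kq_i=O(\sqrt{\kappa_i})$ times per epoch in expectation. At a proximal node, every model has smoothness at most $1+\sigma_i^2\kappa_i\le5\sigma_i^2\kappa_i$. The node makes at most $4Kp_i$ calls to $\Est$ per epoch in expectation, including those inside $\Debt$. They cost $O(Kp_i\sigma_i\sqrt{\kappa_i})=O(T\sqrt{\kappa_i})$ gradients.

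A light node computes $Aa$ once at the start and refreshes at most $2N/\Lambda_i$ times. Each refresh costs two products and $O(\Lambda_i\sqrt{\kappa_i})$ gradients. Its coin succeeds $N(K+1)p_i\le2NT^{1-\Lambda_i}\le2N/\Lambda_i$ times in expectation. Each success costs two products and $O(\sqrt{\kappa_i})$ expected gradients. The totals are $O(N\sqrt{\kappa_i})$ gradients and $O(N/\Lambda_i)=O(1+N/\log(1+1/\omega_i))$ products, with the original $\omega_i$.\qed

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:price}}

The notation of this appendix is independent of Appendix~A. All examples have $\mu_i=\lambda=1$ and $L_i=\kappa_i$.

\subsection{Example functions}

In $\ell_2$, put $g_0=e_1$ and $g_k=e_k-e_{k+1}$ for $k\ge1$. Then $M=\sum_{k\ge0}g_kg_k^\top$ is tridiagonal with entries $-1,2,-1$, and $0\preceq M\preceq4I$.

Take $\beta_i\ge0$ with $\sum_i\beta_i^2/\kappa_i=1$. Take $\phi>0$ and weights $\phi_{ik}\ge0$ with $\sum_i\phi_{ik}^2=\phi^2$ for every $k\ge0$. We say that node $i$ \emph{holds link $k$} if $\phi_{ik}>0$. The corresponding \emph{chain} has variables $x_i=(t_i,u_i)$, with $t_i=(t_{ik})_{k\ge1}$ and $u_i=(u_{ik})_{k\ge0}$, and data
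\[
f_i(x_i)=\frac{\kappa_i}2\sqn{t_i}+\frac12\sqn{u_i},\qquad
A_ix_i=\beta_it_i+\sum_{k\ge0}\phi_{ik}u_{ik}g_k,\qquad b_i=\frac{\phi^2}ne_1 .
\]
Since $A_iA_i^\top=\beta_i^2I+\sum_k\phi_{ik}^2g_kg_k^\top$,
\begin{equation}\label{eq:chain}
\sum_i\frac{A_iA_i^\top}{\kappa_i}\succeq I,\qquad
\sqn{A_i}\le\beta_i^2+4\sup_k\phi_{ik}^2,\qquad
\sum_iA_iA_i^\top\preceq\Big(\sum_i\beta_i^2+4\phi^2\Big)I .
\end{equation}

Define $\varrho\in(0,1)$ by $\varrho^{-1/2}-\varrho^{1/2}=1/\phi$, so that $\log(1/\varrho)\le2\log(1+1/\phi)$. The vector $y=(\varrho^k)_{k\ge1}$ solves $(I+\phi^2M)y=\phi^2e_1$. The point with $t_i^*=\beta_iy/\kappa_i$ and $u_{ik}^*=\phi_{ik}\ip{g_k}y$ is therefore feasible. It satisfies $\nabla f_i(x_i^*)=A_i^\top y$, so it is the solution.

Give each node a \emph{level}, initially $1$, which changes as follows. A gradient leaves it unchanged. A product at a node of level $k$ raises it to $k+1$ if the node holds link $k$, and leaves it unchanged otherwise. A communication round replaces it by the largest level among the node and its neighbors. By induction, every vector stored at a node vanishes in all coordinates whose index exceeds the level.

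Let $P$ be the largest final level. The squared error of the output is at least $\varrho^{2P+2}\sum_i\beta_i^2/\kappa_i^2$. By Jensen's inequality, $\E\varrho^{2P}\ge\varrho^{2\E P}$. Hence, for small $\eps$, an $\eps$-solution requires
\begin{equation}\label{eq:level}
\E P\ge\frac{\log(1/\eps)}{8\log(1+1/\phi)}\ge\frac\phi8\log\frac1\eps .
\end{equation}
By \eqref{eq:chain}, $E_0$ is bounded independently of the assignment of links. So one threshold on $\eps$ serves all assignments.

\subsection{Proof of Theorem~\ref{thm:lower}}

Normalize the given problem and take a unit vector $z\in\mathcal Z$. By \eqref{eq:norm}, the numbers $\|A_i^\top z\|$ can be scaled down to numbers $\beta_i$ with
\[
\beta_i\le\omega_i,\qquad\sum_i\beta_i^2\le\om^2,\qquad\sum_i\beta_i^2/\kappa_i=1 .
\]
The hard problem is the direct sum of the following blocks, each with its own variables and constraints.
\begin{enumerate}
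\item For each node $j$, a chain in which $j$ alone holds all links and $\phi=\omega_j/2$. Here $P-1$ is at most the number of products at node $j$.
\item A chain with $\phi=\omega_*/2$, in which $\mathcal V_1$ holds the even links and $\mathcal V_2$ holds the odd ones. Within each set, $\phi_{ik}$ is proportional to $\omega_i$, so $\phi_{ik}\le\omega_i/2$. Each new level first appears in one set and must travel to the other before it can rise. Hence $P\le2+N_W/\operatorname{dist}(\mathcal V_1,\mathcal V_2)$.
\item For each node $j$ with $\kappa_j>1$, an unconstrained variable $v\in\ell_2$ with objective $\frac12\ip v{(I+\phi^2M)v}-\phi^2v_1$, where $\phi^2=(\kappa_j-1)/4$. Its minimizer is the corresponding vector $y$, and each gradient adds at most one nonzero coordinate. So \eqref{eq:level} holds with $P$ equal to the number of gradients at node $j$.
\end{enumerate}
By \eqref{eq:chain}, the direct sum has constants $(\kappa_i,\sqrt2\omega_i,\sqrt2\om)$. Its error is at least the error in any one block, so \eqref{eq:level} holds in every block for small $\eps$. Together with $\log(1+2/\omega_j)\le2\log(1+1/\omega_j)$, this gives the three bounds.

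For the uniform setting, take $\beta_i^2=\kappa_f/n$, which is at most $\omega_i^2$ because $\kappa_A\ge2$. Then $\mu_A=\kappa_f/n$ and $L_A=2\omega_i^2=\kappa_f\kappa_A/n$ are valid constants.\qed

\subsection{Proof of Theorem~\ref{thm:price}}

Let $Q\ge2$ be an integer. Take a chain with $\kappa_i=\kappa_f$, $\beta_i^2=\kappa_f/n$ and $\phi^2=\kappa_f\kappa_A/(16Q)$. Suppose that each link is shared equally by at least $n/(2Q)$ nodes. Then \eqref{eq:chain} gives $\sqn{A_i}\le\kappa_f\kappa_A/n$, so the chain belongs to the uniform setting.

\textbf{Part (a).} Take $Q=2$ and give link $0$ to all nodes. An adversary assigns the other links during the run. It keeps a current index $k$, initially $1$. Whenever a node asks for a product, the adversary declares that this node does not hold link $k$. Once $\lceil n/2\rceil$ distinct nodes have been declared, it gives link $k$ to the remaining $\lfloor n/2\rfloor\ge n/4$ nodes and increases $k$ by one.

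All levels stay at most $k$. Each answer therefore depends only on weights that are already fixed. When the algorithm stops, give the current link to the undeclared nodes and all later links to everyone. The algorithm has the same run on the resulting problem. Each increase of $k$ took at least $n/2$ products, so $P\le1+2\bar N_A$. Now \eqref{eq:level} proves the claim.

\textbf{Part (b): example graph.} There are arbitrarily large $3$-regular graphs whose second smallest Laplacian eigenvalue is at least an absolute constant $c_0>0$ \cite{HLW}. Replace every edge of such a graph by a path with $l$ edges. Let $n$ be the new number of vertices and $W$ the new Laplacian. Then $\lambda_{\max}(W)\le6$.

Take any $\psi\in\R^n$, and let $\bar\psi$ be its mean over the original vertices. By the Cauchy--Schwarz inequality, the squared difference of $\psi$ between two vertices of one path is at most $l$ times the contribution of that path to $\psi^\top W\psi$. So the sum of $(\psi_v-\bar\psi)^2$ over the original vertices is at most $(l/c_0)\,\psi^\top W\psi$. Comparing each new vertex with an endpoint of its path, we get
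\[
\sum_v(\psi_v-\bar\psi)^2\le(6/c_0+2)\,l^2\,\psi^\top W\psi .
\]
Thus $W$ has condition number $O(l^2)$, which is at most $\kappa_W$ for a suitable $l=\Theta(\sqrt{\kappa_W})$.

Put $Q=\max\{2,\lceil3/\vartheta\rceil\}$ and $H=l\lfloor\log_2n/(2Q)\rfloor$. A ball of radius $H$ has $O(l\,2^{H/l})=O(l\,n^{1/(2Q)})$ vertices. For large $n$, both this number and $H$ are at most $n^{1/Q}$.

\textbf{Part (b): deriving the bound.} Let node $i$ hold the links $k\equiv i\pmod Q$. Place the nodes on the vertices by a uniformly random permutation. Since the algorithm is topology-blind, its schedule is independent of the placement. We condition on the schedule.

Cut the run after every $H$-th communication round. This gives at most $1+N_W/H$ windows. Consider a window in which $a$ nodes are \emph{active}, meaning that they compute a product. No node holds two consecutive links, so the largest level rises by at most $H$ in the window.

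Suppose that it rises by at least $Q$. Follow the final level backwards in time from a node that attains it. In a communication round the trace moves along at most one edge. At a product that raised the level, it drops by one. The trace thus meets active holders of $Q$ consecutive links. These are $Q$ distinct nodes in one ball of radius $H$.

There are $n$ balls, and each has at most $(n^{1/Q})^Q=n$ subsets of size $Q$. A given set of $Q$ vertices is entirely active with probability at most $(a/n)^Q$. So the event above has probability at most $\min\{1,n^2(a/n)^Q\}\le n^{2/Q}a/n$. The expected rise in the window is therefore at most $Q+n^{3/Q}a/n$.

The sum of $a$ over all windows is at most the total number of products. Hence
\[
\E P\le1+Q\,(1+\E N_W/H)+n^{\vartheta}\bar N_A .
\]
The values $\E N_W$ and $\bar N_A$ are the same for every placement. Comparing with \eqref{eq:level} and using $H=\Theta(\sqrt{\kappa_W}\log n/Q)$ completes the proof.\qed

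\end{document}
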